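\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kc}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\fp}{\mathfrak p}
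\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\BL}{\mathrm{BL}}

\title{A Short Proof of Effective Joint Equidistribution of Subspaces in Rigid Adelic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di recently counted, with a power-saving error, the subspaces of a rigid
adelic space whose height, archimedean position and two shapes lie in a
given region. We give a short proof of this theorem, with the same
exponents and the same uniformity. Splitting the count into congruence
classes at one finite place turns it, by an exact identity, into a matrix
coefficient of a counting function of bounded height. The argument needs
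no arithmetic sectors, fundamental domains or counts of flags. In
dimension at least three, the spectral estimate is proved directly.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the distribution of rational subspaces when they are
ordered by height.

\subsection{Motivation and related work}

A $d$-dimensional subspace $W\subset\Q^n$ determines two Euclidean
lattices, $W\cap\Z^n$ and $\Z^n/(W\cap\Z^n)$. The covolume of the first is
the height of $W$, and their similarity classes are its two shapes.
Schmidt counted the subspaces of bounded height \cite{Sch68} and later
found the distribution of the first shape \cite{Sch98}. Thunder
\cite{Thu92} extended the count to number fields. Horesh and Karasik
\cite{HK23} showed that, over $\Q$, the position of $W$ in the real
Grassmannian and both shapes equidistribute jointly, with a power saving.

Di \cite[Theorem~1.1]{Di} treated every rigid adelic space over a number
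field, and regions in which the height bound may grow in the cusp. That
proof lifts the problem, one arithmetic sector at a time, to a weighted
count of lattice points in $\SL_n(K_\infty)$, and follows the method of
Gorodnik and Nevo \cite{GN12}. The lifted weights must be stable under
perturbations on both sides. This calls for quantitative reduction theory
and a smoothed fundamental domain in a parabolic subgroup. The cusp is
handled by an inductive count of flags.

Without conditions on shapes, points on flag varieties have been counted
by mixing, in the manner of \cite{DRS93,EM93}, by Mohammadi and Salehi
Golsefidy \cite{MSG14}, Huang and de Saxc\'e \cite{HdS25}, and Pfitscher
\cite{Pfi24}. Pfitscher, for example, uses a real diagonal element to move
the counting region to a well-rounded one. Decay of matrix coefficients at
finite places underlies the equidistribution of Hecke points \cite{COU01}
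and the counts in \cite{GMO08}.

\paragraph{Our work.}
We reprove Di's theorem by moving the counting region with a diagonal
element at a \emph{finite} place. The resulting identity is exact and asks
for no regularity of the region. The outer scheme of truncating, smoothing
and balancing parameters is that of \cite{Di}, as is the use of a
hyperplane of small height to detect the cusp. We use the definitions of
\cite{Di} but none of its results.

Apart from basic facts on adelic groups, the proof uses Minkowski's second
theorem, strong approximation and the Howe--Moore theorem. Thunder's
asymptotic formula serves only to evaluate the leading constant. For $n=2$
we also quote a bound toward the Ramanujan conjecture, as does \cite{Di}.

\subsection{Main theorems}

Let $K$ be a number field of degree $\kappa$, let $E$ be a rigid adelic
space of dimension $n$ over $K$, and write $n=d+e$ with $d,e\ge1$. The
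letter $W$ always denotes a $d$-dimensional $K$-subspace. To $W\subset E$
we attach its height $H(W)$ and the triple
\[
 x_E(W)=\bigl(W_\infty,[\widehat W],[\widehat{E/W}]\bigr)\in\mathcal X_E
\]
formed by its archimedean position and the shapes of $W$ and $E/W$.
Section~\ref{ss:shapes} recalls the space $\mathcal X_E$, its probability
measure $\mu_E$, its metric $d_E$, and the minima $\lambda_i$. Put
\[
 \mathcal Z_E=(0,\infty)\times\mathcal X_E,\qquad
 d\lambda_E=\kappa n\,r^{\kappa n-1}\,dr\,d\mu_E,
\]
and, for $x=(w,L_1,L_2)$,
\[
 \tau(r,x)=\tau(x)=\max\{2,\lambda_d(L_1),\lambda_e(L_2)\}.
\]
For $\varphi:\mathcal Z_E\to\C$, the norm $\|\varphi\|_{\BL}$ is the sum of
$\|\varphi\|_\infty$ and the Lipschitz constant for $|r-r'|+d_E(x,x')$.
The boundary layer $\partial_h\Omega$ of $\Omega\subset\mathcal Z_E$
consists of the points at distance at most $h$ from both $\Omega$ and its
complement, for the metric
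\[
 d_{\log}\bigl((r,x),(r',x')\bigr)=|\log(r/r')|+d_E(x,x').
\]

With the usual notation for the invariants of $K$, and with $V_j$ the
volume of the unit ball of $\R^j$, Thunder's constant is
\[
 \fa_{K,n,d}=\frac{h_KR_K}{w_Kn}
 \Bigl(\frac{2^{r_2}}{|D_K|^{1/2}}\Bigr)^{de+1}\binom nd^{r_1+r_2}
 \frac{\prod_{j=e+1}^n V_j^{r_1}V_{2j}^{r_2}/\zeta_K(j)}
      {\prod_{j=2}^d V_j^{r_1}V_{2j}^{r_2}/\zeta_K(j)}.
\]
The quantity to be estimated is
\begin{equation}\label{eq:disc}
 \mathcal E_B(\Omega,\varphi)=
 \sum_{W\subset E}(\varphi\one_\Omega)\bigl(H(W)/B,x_E(W)\bigr)
 -\frac{\fa_{K,n,d}}{H(E)^{\kappa d}}B^{\kappa n}
   \int_\Omega\varphi\,d\lambda_E.
\end{equation}

Set
\[
 \rho=\kappa(n^2-1),\qquad \beta=\max\{d,e\}-1,\qquad
 q_n=2\Bigl\lceil\frac{n-1}2\Bigr\rceil,\qquad s=\frac{\kappa n}{2q_n}.
\]
If $n=2$, let $b=1$ and $\gamma=0$. If $n\ge3$, fix $b$ and $\gamma$ with
\begin{equation}\label{eq:b}
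 0\le\gamma\kappa n<b\le\kappa\min\bigl\{m\in\{d,e\}:m\ge2\bigr\}.
\end{equation}
In both cases $\gamma<1$. For $0<\alpha\le1$ let
\begin{equation}\label{eq:delta}
 b_\gamma=b-\gamma\kappa n,\qquad
 \delta_{\alpha,\gamma}=
 \frac{s\,b_\gamma}{b_\gamma+\rho\beta+\rho\max\{b_\gamma/\alpha,\gamma\}}.
\end{equation}
The number $b_{d,e}$ of \cite{Di} is the least of $\kappa d$ (if $d\ge2$)
and $\kappa e/(e-1)$ (if $e\ge2$), so it is an admissible value of $b$.
For this value, and also for $n=2$, \eqref{eq:delta} is exactly Di's
exponent. Thus the next theorem contains \cite[Theorem~1.1]{Di}.

\begin{theorem}\label{thm:main}
Let $M>0$, let $\Omega\subset\{(r,x):r\le M\tau(x)^\gamma\}$ be a Borel
set, and let $\varphi:\mathcal Z_E\to\C$ be bounded Lipschitz.
\begin{enumerate}
\item Suppose that $\lambda_E(\partial_h\Omega)\le\omega(h)$ for
$0<h<h_\partial$, where $\omega$ is nondecreasing. Then, for
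$B\ge B_0(E,\gamma,h_\partial)$,
\[
 |\mathcal E_B(\Omega,\varphi)|\ll_{E,M,\gamma}
 \|\varphi\|_{\BL}B^{\kappa n}
 \bigl(\omega(B^{-\delta_{1,\gamma}})+B^{-\delta_{1,\gamma}}\log B\bigr).
\]
\item Suppose that $\lambda_E(\partial_h\Omega)\le C_\partial h^\alpha$ for
$0<h<h_\partial$, where $0<\alpha\le1$. Then, for $B\ge2$,
\[
 |\mathcal E_B(\Omega,\varphi)|
 \ll_{E,M,C_\partial,h_\partial,\alpha,\gamma}
 \|\varphi\|_{\BL}B^{\kappa n-\delta_{\alpha,\gamma}}\log B.
\]
\end{enumerate}
\end{theorem}

The following consequence contains \cite[Theorem~1.2]{Di}. For constant
$Q$ it gives \cite[Theorem~1.3]{Di}.

\begin{corollary}\label{cor:Q}
Let $c,L,\epsilon_0>0$. Suppose that $Q:\mathcal X_E\to(0,\infty)$ satisfies
$Q\ge c\tau^{-\gamma}$, and that $|\log Q(x)-\log Q(x')|\le Ld_E(x,x')$
whenever $d_E(x,x')<\epsilon_0$. Put $\Omega_Q=\{(r,x):rQ(x)\le1\}$. Then,
for $B\ge2$ and bounded Lipschitz $\varphi$,
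\[
 |\mathcal E_B(\Omega_Q,\varphi)|\ll_{E,c,\gamma,L,\epsilon_0}
 \|\varphi\|_{\BL}B^{\kappa n-\delta_{1,\gamma}}\log B.
\]
\end{corollary}

\subsection{Idea of the proof}

Take $K=\Q$ and a prime $p$. The lattice $\Z^n+p^{-j}(W\cap\Z^n)$ depends
only on the class of $W$ modulo $p^j$. Passing from $\Z^n$ to this lattice
divides $W\cap\Z^n$ by $p^j$ and does not change the quotient. The height
of $W$ drops, while its position and both shapes are untouched. For a
suitable $j$, the count at height $B$ is therefore a sum, over the classes
modulo $p^j$, of counts at bounded height in Hecke neighbors of $\Z^n$.

We average over small perturbations of $E$, so that this sum becomes a
matrix coefficient. Its main term is given by a Siegel mean value formula,
and its error by decay at $p$. Once the shapes are truncated, the count at
bounded height is controlled by a packing argument. The mean value formula
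also bounds what the truncation discards, because a count is at most a
constant times the mean of a slightly larger count.

\subsection{Organization of the paper}

Section~\ref{s:prelim} sets up the parameter spaces and proves the mean
value formula. Section~\ref{s:spectral} contains the spectral estimate, and
Section~\ref{s:count} the identity just described. The cusp is bounded in
Section~\ref{s:cusp}, and the proofs are completed in Section~\ref{s:proofs}.

\section{Adelic spaces, successive minima, and mean values}\label{s:prelim}

From now on, implied constants may depend on $E,d,b$ and the fixed metrics.
Other dependence is displayed.

\subsection{Heights and shapes}\label{ss:shapes}

Let $\A$ be the adele ring of $K$ and $|\cdot|$ the idele norm. The absolute
values on $K$ extend the standard ones on $\Q$, and $n_v$ is the local
degree. Give $K_v^m$ the Euclidean or Hermitian norm if $v\mid\infty$, and
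the maximum norm otherwise. For $A\in\GL_m(\A)$, let $E_A$ be $K^m$ with the
norms $x\mapsto\|A_vx\|_v$. A rigid adelic space \cite{Gau21} is a space
isometric to some $E_A$. Subspaces and quotients carry the induced and
quotient norms. Heights are given by
\[
 H(x)=\prod_v\|A_vx\|_v^{n_v/\kappa},\qquad H(E_A)=|\det A|^{1/\kappa}.
\]
For a space $F$ of dimension $m$, the minimum $\lambda_i(F)$ is the infimum
of the $t$ such that $F$ has $i$ independent vectors of height at most $t$.
Dividing the archimedean norms by $H(F)^{1/m}$ gives a space $\widehat F$ of
height one, whose isometry class $[\widehat F]$ is the shape of $F$. We
write $[A]$ for the shape of $E_A$.

The compact group $\Pic^0(K)$ is the quotient of $\A^\times$ by $K^\times$,
by the ideles with $|t_v|_v=1$ for all $v$, and by the diagonal copy of
$\R_{>0}$ at infinity. Let $dc$ be its Haar probability measure, and let
$\det[A]$ be the class of $\det A$. For an idele $t$, the space
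\[
 X_{m,t}=\{A\in\GL_m(\A):\det A=t\}/\SL_m(K)
\]
has a unique $\SL_m(\A)$-invariant probability measure. Its image under
$A\mapsto[A]$ depends only on the class $c\in\Pic^0(K)$ of $t$. Indeed, the
three kinds of change in $t$ are produced by multiplying $A$ on the right by
a rational matrix, on the left by an isometry, or by a positive scalar.
Call this image $\mu_{m,c}$. By Weil's quotient formula, the $\mu_{m,c}$
disintegrate the image of the invariant probability measure on
$\GL_m(\A)^1/\GL_m(K)$. They are thus the conditional measures used in
\cite{Di}.

Put $c_E=\det[\widehat E]$. The space $\mathcal X_E$ consists of the triples
$(w,L_1,L_2)$, where $w\in\prod_{v\mid\infty}\Gr_d(E\otimes K_v)$ and
$L_1,L_2$ are shapes of dimensions $d,e$ with $\det L_1\det L_2=c_E$. With
$\sigma$ the rotation-invariant probability measure on positions,
\begin{equation}\label{eq:mu}
 \mu_E=\sigma\otimes\int_{\Pic^0(K)}\mu_{d,c}\otimes\mu_{e,c_Ec^{-1}}\,dc.
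\end{equation}

Let $\mathcal M_F$ be the $\cO_K$-module of vectors of $F$ with norm at most
one at all finite places. In dimension $m$ there are finitely many such
modules $\mathcal M$ up to isomorphism. For each, the archimedean metrics on
$\mathcal M$ of height one form a manifold $\mathcal S_{\mathcal M}$ on which
$\{g\in\GL_m(K_\infty):|\det g|=1\}$ acts transitively. Fix an invariant
Riemannian distance on it. The distance of two shapes is the infimum of the
distances between their representatives, or $1$ if the modules differ. Fix
also a Riemannian distance on positions. The metric $d_E$ is the sum of the
three distances, each truncated at $1$.

\subsection{Successive minima}

For $x\in F$ let $|x|_F=\max_{v\mid\infty}\|x\|_v$, so that $H(x)\le|x|_F$
for nonzero $x\in\mathcal M_F$. By Hadamard's inequality, the span of
independent vectors $x_i$ has height at most $\prod_iH(x_i)$. By Minkowski's
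second theorem over number fields \cite[Theorem~3]{BV83}, an $m$-dimensional
space $F$ has a $K$-basis $x_1,\dots,x_m\in\mathcal M_F$ with
\begin{equation}\label{eq:mink}
 |x_1|_F\cdots|x_m|_F\ll_{K,m}H(F).
\end{equation}

\begin{lemma}\label{lem:gn}
Let $F$ have dimension $m$. With constants depending only on $K$ and $m$:
\begin{enumerate}
\item $\lambda_1(F)\ge H(F)^{1/m}\lambda_m(\widehat F)^{-(m-1)}$;
\item if $m\ge2$, some hyperplane of $F$ has height $\ll H(F)/\lambda_m(F)$;
\item $F$ has $\ll(1+t/\lambda_1(F))^{\kappa m}$ lines of height at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any nonzero vector can be completed to a basis by $m-1$ members of a given
basis. Hadamard's inequality in $\widehat F$ then gives
$1\le\lambda_1(\widehat F)\lambda_m(\widehat F)^{m-1}$, which is (i). For
(ii), omit the longest vector in \eqref{eq:mink}; its length is at least
$\lambda_m(F)$. For (iii), \eqref{eq:mink} in dimension one shows that each
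of the lines contains a nonzero $x\in\mathcal M_F$ with $|x|_F\ll t$.
Distinct points of $\mathcal M_F$ are at distance at least $\lambda_1(F)$ in
a real normed space of dimension $\kappa m$. Compare volumes.
\end{proof}

\subsection{The mean value formula}

Write $E=E_{g_E}$, and use $g_E$ to identify positions in $E$ with points of
$\prod_{v\mid\infty}\Gr_d(K_v^n)$. Let $\bG=\SL_n$, let
$\Kc=\prod_v\Kc_v$ be the group of isometries in $\bG(\A)$, and let
$\bP=\bM\bN$ be the stabilizer of $W_0=K^d\times\{0\}$, with $\bM$ block
diagonal and $\bN$ unipotent. Put
\[
 \cG=\bG(\A)g_E,\qquad X=\cG/\bG(K)=X_{n,\det g_E}.
\]
Integrals over $X$ refer to the invariant probability measure. For
$g\in\cG$ and $W\subset K^n$, let $z(g,W)\in\mathcal Z_E$ consist of the
height of $W$ in $E_g$, the position $g_\infty W_\infty$, and the shapes of
$W\subset E_g$ and $E_g/W$. Thus $z(g_E,W)=(H(W),x_E(W))$. Write
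$z(g)=z(g,W_0)$, so that $z(g,\eta W_0)=z(g\eta)$ for $\eta\in\bG(K)$. In
Iwasawa coordinates,
\begin{equation}\label{eq:z}
 z\left(k\begin{pmatrix}A&*\\0&D\end{pmatrix}\right)
 =\bigl(|\det A|^{1/\kappa},\,k_\infty W_0,\,[A],\,[D]\bigr)
 \qquad(k\in\Kc).
\end{equation}
A Borel function $f$ on $\mathcal Z_E$ gives a counting function on $X$,
\[
 \Theta_f(g)=\sum_Wf(z(g,W))=\sum_{\eta\in\bG(K)/\bP(K)}f(z(g\eta)).
\]
The next formula is of Siegel's type \cite{Sie45}; compare \cite{Thu98}.

\begin{proposition}\label{prop:mean}
There is $\fa'>0$, depending only on $K,n,d$, such that for every
nonnegative or $\lambda_E$-integrable Borel function $f$,
\[
 \int_X\Theta_f=\fa_E\int f\,d\lambda_E,\qquad
 \text{where }\fa_E=\fa'H(E)^{-\kappa d}.
\]
\end{proposition}

\begin{proof}
Give $\bG(\A)$ the Haar measure for which $\bG(K)$ has covolume one. In the
coordinates $kum\in\Kc\bN(\A)\bM(\A)$ it is a constant multiple of
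$dk\,du\,dm$. Transport it to $\cG$ by right multiplication by
$m_0=\diag(\det g_E,1,\dots,1)$. Conjugation by $m_0$ preserves the Haar
measures of $\bG(\A)$ and $\bM(\A)$, so the measure induced on $X$ has mass
one. Unfolding gives $\int_X\Theta_f=\int_{\cG/\bP(K)}f(z(g))\,dg$.

Write $g=k\diag(A,D)u'$ with $u'\in\bN(\A)$ and $\det A\det D=\det g_E$.
Moving the unipotent factor to the right introduces the Jacobian
\[
 |\det A|^e|\det D|^{-d}=r^{\kappa n}H(E)^{-\kappa d},\qquad
 r=|\det A|^{1/\kappa}.
\]
By \eqref{eq:z} the integrand does not depend on $u'$, so the integral over
$\bN(\A)/\bN(K)$ is a constant. The variable $k$ contributes $\sigma$. By
Weil's formula, the integral over $(A,D)$ modulo $\bM(K)$ is an integral over
$t=\det A\in\A^\times/K^\times$, with Haar measure, of the average over
$X_{d,t}\times X_{e,t^{-1}\det g_E}$. If $c$ is the class of $t$, this
average distributes $([A],[D])$ according to
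$\mu_{d,c}\otimes\mu_{e,c_Ec^{-1}}$. Finally, $(r,c)$ is distributed as a
multiple of $r^{-1}dr\,dc$. None of the constants depends on $E$, and
\eqref{eq:mu} gives the result.
\end{proof}

\subsection{Perturbations}

For a small fixed $\epsilon>0$ and $0<h\le1$, let
\[
 U_h=\{u\in\bG(K_\infty):\|u_v-1\|_{\mathrm{op}}\le\epsilon h
       \text{ for all }v\mid\infty\}\times\prod_{v\nmid\infty}\Kc_v .
\]
This set has volume $\asymp h^\rho$.

\begin{lemma}\label{lem:perturb}
If $\epsilon$ is small enough, then for all $u\in U_h$ and all $W$ the points
$z(g_E,W)$ and $z(ug_E,W)$ are at $d_{\log}$-distance at most $h$, and their
values of $r$ and of $\tau$ differ by factors of at most $2$.
\end{lemma}

\begin{proof}
The position moves by $O(\epsilon h)$. The finite norms are unchanged, and
the archimedean norms change by factors $\exp(O(\epsilon h))$. The same then
holds for the norms on $W$ and on the quotient, for their heights, for the
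normalized norms, and for the minima. Two points of $\mathcal S_{\mathcal M}$
whose norms are so related are at distance $O(\epsilon h)$: the transitive
group preserves both the relation and the distance, so one of the points may
be taken to be a fixed base point.
\end{proof}

Define $\phi_h(g)=\vol(U_h)^{-1}\sum_{\eta\in\bG(K)}\one_{U_h}(g\eta g_E^{-1})$.
This is a probability density on $X$, invariant under $\Kc_v$ for finite
$v$, and
\begin{equation}\label{eq:avg}
 \frac1{\vol(U_h)}\int_{U_h}\Theta_f(ug_E)\,du=\int_X\Theta_f\,\phi_h.
\end{equation}
The number of nonzero terms in $\phi_h(g)$ is at most the cardinality of the
finite set $U_1^{-1}U_1\cap g_E\bG(K)g_E^{-1}$. Hence
\begin{equation}\label{eq:phi}
 \|\phi_h\|_\infty\ll h^{-\rho},\qquad\|\phi_h\|_2\ll h^{-\rho/2}.
\end{equation}

\section{A spectral estimate at a finite place}\label{s:spectral}

Fix a finite place $\fp$ with $g_{E,\fp}\in\GL_n(\cO_\fp)$. Let $\varpi$ be a
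uniformizer, $\ell$ the size of the residue field, and $J$ the kernel of
reduction modulo $\fp$ in $\Kc_\fp=\SL_n(\cO_\fp)$. The group $\bG(K_\fp)$
acts on $L^2(X)$ by $\pi(g)\psi(x)=\psi(g^{-1}x)$. For an integer $j\ge0$ put
\begin{equation}\label{eq:a}
 a=\diag(\varpi^{-ej}I_d,\varpi^{dj}I_e)\in\bG(K_\fp),\qquad q=\ell^{nj}.
\end{equation}

\begin{proposition}\label{prop:decay}
Let $\psi_1,\psi_2\in L^2(X)$ have mean zero, with $\psi_1$ fixed by $J$ and
$\psi_2$ fixed by $\Kc_\fp$. Then
\[
 |\langle\pi(a)\psi_1,\psi_2\rangle|
 \ll(1+j)\,q^{-de/(2q_n)}\|\psi_1\|_2\|\psi_2\|_2.
\]
\end{proposition}

For $n\ge3$ we use the classical method of restricting to an affine
subgroup, as in \cite[Chapter~V]{HT92}.

\begin{proof}
Normalize $\|\psi_1\|_2=\|\psi_2\|_2=1$, and suppose first that $n\ge3$.
Choose an index $i_0$ in the larger of the two blocks of $a$ (either one if
$d=e$). Let $V\simeq K_\fp^{n-1}$ be the group of unipotent matrices equal to
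the identity outside column $i_0$. It is normalized by $a$, and by the group
$\Kc'=\SL_{n-1}(\cO_\fp)$ acting on the other coordinates.

By strong approximation \cite[Theorem~7.12]{PR94}, $\bG(K_\fp)\bG(K)$ is
dense in $\bG(\A)$, so the only $\bG(K_\fp)$-invariant functions in $L^2(X)$
are the constants. By the Howe--Moore theorem \cite{HM79}, the matrix
coefficients of functions of mean zero therefore vanish at infinity on
$\bG(K_\fp)$. In particular no such function other than $0$ is fixed by $V$.
On functions of mean zero, the projection-valued measure of $V$ thus gives no
mass to $0\in\widehat V$. It pushes forward to a projection-valued measure
$\Pi$ on the projective space $\mathbb P(\widehat V)$, with
$\pi(g)\Pi(S)\pi(g)^{-1}=\Pi(gS)$ for $g=a$ and $g\in\Kc'$.

The group $\Kc'$ is transitive on $\mathbb P(\widehat V)$; let $\varsigma$ be
the invariant probability measure. The probability measure
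$S\mapsto\|\Pi(S)\psi_t\|^2$, for $t=1,2$, is invariant under $J\cap\Kc'$.
The average of its finitely many $\Kc'$-translates is $\varsigma$, so
\begin{equation}\label{eq:dom}
 \|\Pi(S)\psi_t\|^2\le[\Kc_\fp:J]\,\varsigma(S).
\end{equation}

Split $\xi\in\widehat V$ as $(\xi',\xi'')$ according to the blocks of $a$,
and let $m\ge1$ be the smaller of the two dimensions. For $i\in\Z$ let
$S_i\subset\mathbb P(\widehat V)$ be the set where the least valuations of
the coordinates of $\xi'$ and $\xi''$ differ by $i$. These sets partition
$\mathbb P(\widehat V)$ up to a $\varsigma$-null set, and $aS_i=S_{i+nj}$. A
primitive vector representing a point of $S_i$ has at least $m$ prescribed
coordinates divisible by $\varpi^{|i|}$, so $\varsigma(S_i)\ll\ell^{-m|i|}$.
By \eqref{eq:dom},
\begin{align*}
 |\langle\pi(a)\psi_1,\psi_2\rangle|
 &\le\sum_{i\in\Z}\|\Pi(S_i)\psi_1\|\,\|\Pi(S_{i+nj})\psi_2\|\\
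 &\ll\sum_{i\in\Z}\ell^{-m(|i|+|i+nj|)/2}\ll(1+j)q^{-m/2}.
\end{align*}
It remains to see that $m\ge de/q_n$. If $d\ne e$, then $m=\min\{d,e\}$ and
$q_n\ge n-1\ge\max\{d,e\}$. If $d=e\ge2$, then $m=d-1\ge d/2=de/q_n$.

Now let $n=2$. For a $\Kc_\fp$-fixed function $\psi$ of mean zero on
$\SL_2(\A)/\SL_2(K)$, the known bounds toward the Ramanujan conjecture give
$\langle\pi(\cdot)\psi,\psi\rangle\in L^p(\SL_2(K_\fp))$ for every $p>18/7$;
see \cite[\S1]{GGN13}. This transfers to $X$ through $g\mapsto g_E^{-1}g$,
because $g_{E,\fp}$ normalizes $\Kc_\fp$. Taking $p=4$, we see that
$\psi_2\otimes\psi_2$ has a square-integrable diagonal coefficient. By
\cite[Theorems~1 and~2]{CHH88}, the representation it generates is tempered,
and the coefficients of $J$-fixed vectors of norm at most one in that
representation are $O(\Xi)$, where $\Xi$ is the Harish-Chandra function.
Apply this to $\psi_2\otimes\psi_2$ and the projection of
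$\psi_1\otimes\psi_1$. We get
\[
 |\langle\pi(a)\psi_1,\psi_2\rangle|^2\ll\Xi(a)\ll(1+j)q^{-1/2},
\]
which suffices since $de/(2q_2)=1/4$.
\end{proof}

\section{Averaged counting with shape cutoffs}\label{s:count}

Put $\beta_0=\kappa n(n-1)\beta$. We begin with subspaces of bounded height.

\begin{lemma}\label{lem:bounded}
For $R\ge1$ and $g\in\cG$, the number of $W$ with
$z(g,W)\in\{r\le1,\ \tau\le R\}$ is $O(R^{2\beta_0})$, uniformly in $g$.
\end{lemma}

\begin{proof}
Take a nonempty finite set of such subspaces of $F=E_g$, and let $W_1$ be a
member of largest height $H_1\le1$. A nonzero vector of $F$ either lies in
$W_1$ or has height at least that of its image in $F/W_1$. As
$H(F/W_1)=H(E)/H_1\gg1$, Lemma~\ref{lem:gn}(i) gives
\[
 \lambda_1(F)\ge\min\{\lambda_1(W_1),\lambda_1(F/W_1)\}
 \gg R^{-\beta}H_1^{1/d}.
\]
Every member of the set is spanned by $d$ lines of height at most
$2RH_1^{1/d}$. By Lemma~\ref{lem:gn}(iii), the set has
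$O(R^{(\beta+1)\kappa nd})$ members. For $n\ge3$ we have $\beta+1\le2\beta$
and $d\le n-1$, which gives the claim. For $n=2$ all minima of the shapes
equal $1$, so the argument applies with $R$ replaced by $1$.
\end{proof}

The next proposition is the main step. It holds for all Borel functions.

\begin{proposition}\label{prop:key}
Let $R,T\ge1$ and $0<h\le1$. Let $f$ be a Borel function on $\mathcal Z_E$
with $|f|\le1$ that vanishes outside $\{r\le T,\ \tau\le R\}$. Then
\[
 \int_X\Theta_f\,\phi_h=\fa_E\int f\,d\lambda_E
 +O\bigl(R^{\beta_0}h^{-\rho/2}\,T^{\kappa n-s}\log(2T)\bigr).
\]
\end{proposition}

\begin{proof}
In \eqref{eq:a}, take the least $j\ge0$ with $q^{de}\ge T^{\kappa n}$. Then
$q^{de}\asymp T^{\kappa n}$ and $1+j\ll\log(2T)$. For $i\ge1$, let
$\cD_i\subset\Gr_d(K_\fp^n)$ be the class of $W_0$ modulo $\fp^i$. It
consists of the graphs of the $e\times d$ matrices $Y\equiv0\bmod\fp^i$.
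The set $\cD_1$ is $J$-invariant, and $a\cD_1=\cD_{1+nj}$. Define
\[
 F_0(g)=f(z(ag))\,\one_{\cD_1}(g_\fp W_0),\qquad
 \Theta_0(g)=\sum_{\eta\in\bG(K)/\bP(K)}F_0(g\eta).
\]

\emph{Step 1: $\Theta_0$ is a count of bounded height and fixed level.}
Suppose that $g_\fp W_0\in\cD_1$. Then
$g_\fp=\left(\begin{smallmatrix}I&0\\Y&I\end{smallmatrix}\right)p$ with $Y$
integral and $p$ block upper triangular, and
\[
 ag_\fp=\begin{pmatrix}I&0\\\varpi^{nj}Y&I\end{pmatrix}ap,\qquad
 g_\fp a=\begin{pmatrix}I&0\\Y&I\end{pmatrix}pa.
\]
The two lower triangular factors lie in $\Kc_\fp$, and $ap$ and $pa$ have the
same diagonal blocks. (This computation is familiar from the theory of
Jacquet modules.) By \eqref{eq:z}, $z(ag)=z(ga)$. Hence, for all $g$,
\begin{equation}\label{eq:swap}
 F_0(g)=f(z(ga))\,\one_{\cD_1}(g_\fp W_0).
\end{equation}
This shows that $F_0$, and so $\Theta_0$, is left $J$-invariant.

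Right multiplication by $a$ multiplies the blocks $A,D$ in \eqref{eq:z} by
scalar ideles. A scalar idele multiplies the heights of all vectors by one
factor, so it does not change the minima of the shape. Thus $z(ga)$ and
$z(g)$ have the same value of $\tau$, while $r^{\kappa n}$ is multiplied by
$q^{de}\ge T^{\kappa n}$. By \eqref{eq:swap}, $|\Theta_0|$ is at most the
counting function of $\{r\le1,\ \tau\le R\}$. That function has integral
$O(1)$ by Proposition~\ref{prop:mean}, and is $O(R^{2\beta_0})$ by
Lemma~\ref{lem:bounded}. Therefore
\begin{equation}\label{eq:L2}
 \|\Theta_0\|_2\ll R^{\beta_0}.
\end{equation}

\emph{Step 2: $\Theta_f$ is an average of translates of $\Theta_0$.}
The group $\Kc_\fp$ permutes the classes modulo $\fp^{1+nj}$ transitively.
Their number is $N=q^{de}\,\#\Gr_d(\mathbb F_\ell)\asymp T^{\kappa n}$. For
$k\in\Kc_\fp$ we have $z(kg)=z(g)$, so the definition of $F_0$ gives
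\[
 F_0(a^{-1}kg)=f(z(g))\,\one_{\cD_{1+nj}}(kg_\fp W_0).
\]
Averaging over $k$ and summing over $\bG(K)/\bP(K)$, we obtain the identity
\begin{equation}\label{eq:hecke}
 \Theta_f=N\int_{\Kc_\fp}\pi(ka)\Theta_0\,dk.
\end{equation}

\emph{Step 3: conclusion.} Let $\psi_1=\Theta_0-\int_X\Theta_0$ and
$\psi_2=\phi_h-1$. Since $\psi_2$ is $\Kc_\fp$-invariant and has mean zero,
\eqref{eq:hecke} gives
\[
 \int_X\Theta_f\,\phi_h-\int_X\Theta_f=N\langle\pi(a)\psi_1,\psi_2\rangle.
\]
Apply Proposition~\ref{prop:decay}, using $q^{-de/(2q_n)}\le T^{-s}$,
\eqref{eq:L2} and \eqref{eq:phi}. Proposition~\ref{prop:mean} evaluates
$\int_X\Theta_f$.
\end{proof}

\section{Cusp estimates}\label{s:cusp}

For $M,R>0$ let
\[
 S(M,R)=\{(r,x)\in\mathcal Z_E:r\le M\tau(x)^\gamma,\ \tau(x)>R\}.
\]
Since $\tau\ge2$, the set $S(M,1)$ is the whole region allowed in
Theorem~\ref{thm:main}. For $B>0$ and $z=(r,x)$, write $z/B=(r/B,x)$ and
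\[
 z_W=z(g_E,W)/B,\qquad z_W^u=z(ug_E,W)/B.
\]
By Lemma~\ref{lem:perturb} and $\gamma<1$, for $u\in U_1$,
\begin{equation}\label{eq:enlarge}
 z_W\in S(M,R)\quad\Longrightarrow\quad z_W^u\in S(4M,R/2).
\end{equation}

\begin{proposition}\label{prop:cusp}
For all $B,R>0$,
\[
 \lambda_E(S(M,R))\ll_{M,\gamma}R^{-b_\gamma},\qquad
 \#\{W:z_W\in S(M,R)\}\ll_{M,\gamma}B^{\kappa n}R^{-b_\gamma}.
\]
\end{proposition}

\begin{proof}
Let $m\ge2$. By Lemma~\ref{lem:gn}(ii), a shape of dimension $m$ with
$\lambda_m>R$ has a hyperplane of height $O(1/R)$. Apply
Proposition~\ref{prop:mean} with $(n,d)=(m,m-1)$ to a space of height one and
determinant class $c$. It shows that the $\mu_{m,c}$-mean number of such
hyperplanes is $O(R^{-\kappa m})$. Hence
$\mu_{m,c}\{\lambda_m>R\}\ll R^{-\kappa m}$, uniformly in $c$. Shapes of
dimension one have $\lambda_1=1$. By \eqref{eq:mu} and \eqref{eq:b} we get
$\mu_E\{\tau>R\}\ll R^{-b}$; for $R<2$ this is trivial. Summing over dyadic
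ranges of $\tau$,
\[
 \lambda_E(S(M,R))=M^{\kappa n}\int_{\tau>R}\tau^{\gamma\kappa n}\,d\mu_E
 \ll_{M,\gamma}\sum_{i\ge0}(2^iR)^{\gamma\kappa n-b}
 \ll_\gamma R^{-b_\gamma}.
\]

Let $f(z)=\one_{S(4M,R/2)}(z/B)$. By \eqref{eq:enlarge}, the number of $W$
with $z_W\in S(M,R)$ is at most $\Theta_f(ug_E)$ for every $u\in U_1$. By
\eqref{eq:avg}, \eqref{eq:phi} and Proposition~\ref{prop:mean}, it is
therefore at most
\[
 \int_X\Theta_f\,\phi_1\ll\int_X\Theta_f
 =\fa_EB^{\kappa n}\lambda_E(S(4M,R/2)).\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

Taking $R=1$ in Proposition~\ref{prop:cusp} shows that the sum in
\eqref{eq:disc} is finite, and that
\begin{equation}\label{eq:trivial}
 |\mathcal E_B(\Omega,\varphi)|\ll_{M,\gamma}\|\varphi\|_\infty B^{\kappa n}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $\Omega\subset S(M,1)$ be a Borel set and let $\|\varphi\|_{\BL}\le1$.
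For all $B,R\ge1$ and $0<h\le1$,
\[
 \frac{|\mathcal E_B(\Omega,\varphi)|}{B^{\kappa n}}\ll_{M,\gamma}
 \lambda_E(\partial_h\Omega)+R^{-b_\gamma}+hR^\gamma
 +R^{\rho\beta}h^{-\rho/2}B^{-s}\log(2BR).
\]
\end{theorem}

\begin{proof}
We may assume $M\ge1$. We first prove the estimate with $\fa'$ in place of
$\fa_{K,n,d}$ in \eqref{eq:disc}. Put
\[
 f_1=\varphi\,\one_{\Omega\cap\{\tau\le R\}},\qquad
 f_2=\one_{\partial_h\Omega\cap S(4M,1)\cap\{\tau\le R\}}.
\]
We claim that for every $W$ and every $u\in U_h$,
\begin{equation}\label{eq:point}
 |(\varphi\one_\Omega)(z_W)-f_1(z_W^u)|
 \le\one_{S(M,R/2)}(z_W)+3MR^\gamma h\,\one_{S(M,1)}(z_W)+f_2(z_W^u).
\end{equation}
We use Lemma~\ref{lem:perturb} in each case. If $\tau(z_W^u)>R$, then
$f_1(z_W^u)=0$ and $\tau(z_W)>R/2$, so the first term suffices. Suppose that
$\tau(z_W^u)\le R$. If neither point lies in $\Omega$, the left side is zero.
If exactly one does, then $z_W^u$ lies in $\partial_h\Omega$ and, by
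\eqref{eq:enlarge}, in $S(4M,1)$; hence $f_2(z_W^u)=1$. If both do, their
radial coordinates are at most $2MR^\gamma$ and so differ by at most
$2MR^\gamma h$. The Lipschitz bound for $\varphi$ then gives the second term.

Sum \eqref{eq:point} over $W$ and average over $u\in U_h$. By
Proposition~\ref{prop:cusp}, the first two terms on the right contribute
$O_{M,\gamma}(B^{\kappa n}(R^{-b_\gamma}+hR^\gamma))$. For $i=1,2$, apply
\eqref{eq:avg} and Proposition~\ref{prop:key} to $z\mapsto f_i(z/B)$, with
$T=4MBR^\gamma$. The average of $\sum_Wf_i(z_W^u)$ is
\[
 \fa_EB^{\kappa n}\int f_i\,d\lambda_E
 +O_M\bigl(R^{\beta_0+\gamma\kappa n}h^{-\rho/2}B^{\kappa n-s}\log(2BR)\bigr).
\]
Here $\beta_0+\gamma\kappa n\le\rho\beta$. For $n=2$ both sides vanish, and
for $n\ge3$ we have
$\gamma\kappa n\le\kappa(n-1)\le\kappa(n-1)\beta=\rho\beta-\beta_0$ by
\eqref{eq:b}. Moreover $\int f_2\,d\lambda_E\le\lambda_E(\partial_h\Omega)$,
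and $\int f_1\,d\lambda_E$ differs from $\int_\Omega\varphi\,d\lambda_E$ by at
most $\lambda_E(S(M,R))\ll_{M,\gamma}R^{-b_\gamma}$. This proves the estimate
with $\fa'$.

To evaluate $\fa'$, take $E=K^n$ with its standard norms, $\gamma=0$,
$\varphi=1$ and $\Omega=\{r\le1\}$, for which
$\lambda_E(\partial_h\Omega)\ll h$. Let $B\to\infty$, and then $R\to\infty$
and $h\to0$. It follows that the number of $d$-dimensional subspaces of $K^n$
of height at most $B$ is asymptotic to $\fa'B^{\kappa n}$. By Thunder's
theorem \cite{Thu92}, this number is asymptotic to $\fa_{K,n,d}B^{\kappa n}$.
Hence $\fa'=\fa_{K,n,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\|\varphi\|_{\BL}\le1$ and $B\ge2$. In (i), take $\alpha=1$. Write
$\delta=\delta_{\alpha,\gamma}$ and $\theta=\max\{b_\gamma/\alpha,\gamma\}$,
and apply Theorem~\ref{thm:general} with
\[
 R=B^{\delta/b_\gamma},\qquad h=R^{-2\theta}\le B^{-\delta/\alpha}.
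\]
By \eqref{eq:delta}, $R^{b_\gamma+\rho\beta+\rho\theta}=B^s$. Consequently
\[
 R^{\rho\beta}h^{-\rho/2}B^{-s}=R^{-b_\gamma}=B^{-\delta},\qquad
 hR^\gamma\le R^{-\theta}\le B^{-\delta},
\]
and we obtain
\[
 |\mathcal E_B(\Omega,\varphi)|\ll_{M,\gamma}
 B^{\kappa n}\bigl(\lambda_E(\partial_h\Omega)+B^{-\delta}\log B\bigr).
\]
As soon as $B^{-\delta/\alpha}<h_\partial$, the boundary term is at most
$\omega(B^{-\delta})$ in (i), and at most $C_\partial B^{-\delta}$ in (ii).
In (ii), the remaining bounded range of $B$ is covered by \eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
We have $\Omega_Q\subset S(c^{-1},1)$, so
$\int Q^{-\kappa n}d\mu_E=\lambda_E(\Omega_Q)\ll_{c,\gamma}1$ by
Proposition~\ref{prop:cusp}. Let $h<\min\{1,\epsilon_0\}$. Since
$\log(rQ(x))$ is nonpositive exactly on $\Omega_Q$, the Lipschitz hypothesis
gives $|\log(rQ(x))|\le(1+L)h$ on $\partial_h\Omega_Q$. Integrating in $r$,
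\[
 \lambda_E(\partial_h\Omega_Q)\le2\sinh\bigl(\kappa n(1+L)h\bigr)
 \int Q^{-\kappa n}\,d\mu_E\ll_{c,\gamma,L}h.
\]
Apply Theorem~\ref{thm:main}(ii) with $\alpha=1$.
\end{proof}

\begin{remark}
The parameters above were chosen to match \cite{Di} and are not optimal. For
$\gamma=0$, the choice $R=B^{\delta/b}$, $h=B^{-\delta/\alpha}$ in
Theorem~\ref{thm:general} gives Theorem~\ref{thm:main}(ii) with the larger
exponent $\delta=s/(1+\rho\beta/b+\rho/(2\alpha))$.
\end{remark}

\end{document}
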